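# Simple quasifinite modules over nongraded Lie algebras of Witt type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all simple generalized weight modules with finite-dimensional weight spaces over Xu's nongraded Lie algebras $W(\ell_1,\ell_2,\ell_3,\Gamma)$, where $\ell_1+\ell_2\ge1$, $\ell_2+\ell_3\ge1$ and the group $\Gamma$ is arbitrary. A nontrivial such module is a tensor module, a module of exact forms, or a highest weight module whose top is of one of these two kinds. Su and Zhou treated weight multiplicity one. Liu, Zheng and Zhao treated uniformly bounded multiplicities for $W(0,n,0,\mathbb Z^n)$.

## 1. Introduction

### 1.1. Setting

Let $\mathbb F$ be an algebraically closed field of characteristic zero. A *triple* $(D,T,\Gamma)$ consists of a finite-dimensional vector space $D$, a **nonzero** subspace $T\subset D^*$ and an additive subgroup $\Gamma\subset D^*$. Put
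$$E=T+\mathbb F\Gamma,\qquad n=\dim E,\qquad m=\dim T,\qquad A=\bigoplus_{\mu\in\Gamma}e^\mu\operatorname{Sym}T .$$
The space $D$ acts on the algebra $A$ by the commuting derivations given by $d(e^\mu)=\mu(d)e^\mu$ and $d(t)=t(d)$ for $t\in T$. Let $W=W(D,T,\Gamma)$ be $A\otimes D$ with the bracket
$$[fd,gd']=f\,d(g)\,d'-g\,d'(f)\,d. \tag{1.1}$$

Xu's algebra $W(\ell_1,\ell_2,\ell_3,\Gamma)$ [X] with $\ell_1+\ell_2\geq1$ has this form. In the notation of [SZ], take $D=\mathcal D$, $T=\langle t_1,\dots,t_{\ell_1+\ell_2}\rangle$ and $e^\mu=x^\mu$. Then $E=D^*$, and $\Gamma\ne0$ exactly when $\ell_2+\ell_3\ge1$. We also allow $E\neq D^*$ and $\Gamma=0$, because such algebras occur as degree zero subalgebras.

For a $D$-module $V$ and $\nu\in D^*$, let $V_\nu$ be the generalized eigenspace and $V_\nu^\circ\subset V_\nu$ the eigenspace. The *multiplicity* of $\nu$ is $\dim V_\nu^\circ$, and $\operatorname{supp}V=\{\nu:V_\nu\ne0\}$. We call $V$ a *generalized weight module* if $V=\bigoplus V_\nu$. Such a module is *quasifinite* if all multiplicities are finite, and *bounded* if they are uniformly bounded. The spaces $V_\nu$ themselves are usually infinite-dimensional.

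### 1.2. Previous results

* Su and Zhou [SZ, Theorem 2.3] classified the simple modules with multiplicities at most one over $W(\ell_1,\ell_2,\ell_3,\Gamma)$, for $\ell_1+\ell_2\ge1$ and $\ell_2+\ell_3\ge1$. They assume that $\partial_1,\dots,\partial_{\ell_1}$ act locally nilpotently.
* Yufeng Zhao [Z] constructed simple modules of higher multiplicity from finite-dimensional modules over general linear Lie algebras.
* The strongest classification known to us is that of Liu, Zheng and Yufang Zhao [LZZ]. They proved that every simple *bounded* module over the complex algebra $W(0,n,0,\mathbb Z^n)$ is a quotient of a tensor module.

In the graded case $T=0$, which we exclude, the simple weight modules with finite multiplicities are known by work of Mathieu [M], Lu–Zhao [LZ], Billig–Futorny [BF] and Lü–Xue [LX], among others. For $\Gamma=0$ see [ZL].

### 1.3. The main theorem

Fix a basis $\epsilon_1,\dots,\epsilon_n$ of $E$ whose first $m$ members form a basis $t_1,\dots,t_m$ of $T$. Choose $\partial_1,\dots,\partial_n\in D$ with $\epsilon_i(\partial_j)=\delta_{ij}$. For $\xi\in E$ and $d\in D$, let $\xi\otimes d\in\mathfrak{gl}(E)$ be the map $\xi'\mapsto\xi'(d)\xi$.

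**Tensor modules.** Let $\lambda\in D^*$ and $P_\lambda=e^\lambda A$, and let $U$ be a finite-dimensional $\mathfrak{gl}(E)$-module. The tensor module $F(\lambda,U)=P_\lambda\otimes U$ (cf. [Sh, Z]) is given by
$$(fd)(p\otimes u)=f\,d(p)\otimes u+\sum_{i=1}^n\partial_i(f)\,p\otimes(\epsilon_i\otimes d)u. \tag{1.2}$$
For $\lambda\in E$, the modules $\Omega^k=F(\lambda,\Lambda^kE)$ form a de Rham complex with differential $\delta(p\otimes u)=\sum_i\partial_i(p)\otimes\epsilon_i\wedge u$.

Let $U$ be simple. Call $(\lambda,U)$ *exceptional* if $\lambda\in E$ and $U\cong\Lambda^kE$ for some $0\le k\le n$. Call it *admissible* unless it is exceptional with $k=n$. For an admissible pair put
$$N(\lambda,U)=\begin{cases}F(\lambda,U)&\text{if the pair is not exceptional},\\ \delta\Omega^k&\text{if }\lambda\in E,\ U\cong\Lambda^kE,\ 0\le k<n.\end{cases}$$

**Highest weight modules.** A surjective homomorphism $\phi:\Gamma\to\mathbb Z$ gives a grading $W=\bigoplus_j W[j]$ with $W[0]=W(D,T,\ker\phi)$. Let $X$ be a simple generalized weight $W[0]$-module. Let $W[j]$ act on $X$ by zero for $j>0$, and induce to $W$. Every proper submodule of the induced module is graded and meets $X$ trivially. So the induced module has a unique simple quotient $L(\phi,X)$.

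**Theorem.** *Let $(D,T,\Gamma)$ be a triple with $\Gamma\ne0$.*

**(1)** *Up to isomorphism, the simple quasifinite $W$-modules are exactly:*

* *(a) the trivial module $\mathbb F$;*
* *(b) the modules $N(\lambda,U)$ with $(\lambda,U)$ admissible;*
* *(c) the modules $L(\phi,X)$, where $\phi:\Gamma\to\mathbb Z$ is surjective and $X=N(\lambda,U)$ for a pair that is admissible for the triple $(D,T,\ker\phi)$.*

**(2)** *The three classes are disjoint. We have $N(\lambda,U)\cong N(\lambda',U')$ if and only if $\lambda-\lambda'\in\Gamma$ and $U\cong U'$. In class (c), $L(\phi,X)\cong L(\phi',X')$ if and only if $\phi=\phi'$ and $X\cong X'$.*

**(3)** *The module $N(\lambda,U)$ has support $\lambda+\Gamma$. In the nonexceptional case all multiplicities equal $\dim U$. In $\delta\Omega^k$ the nonzero weights have multiplicity $\binom{n-1}{k}$, and if $\lambda\in\Gamma$ the weight $0$ has multiplicity $\binom n{k+1}-\binom{n-m}{k+1}$.*

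*The module in (c) has support $\{\nu\in\lambda+\Gamma:\phi(\nu-\lambda)\le0\}$. Its nonzero weights with $\phi(\nu-\lambda)=-k$ all have the same multiplicity, which is at least the number $\operatorname{par}(k)$ of partitions of $k$. In particular it is unbounded.*

The theorem goes beyond [LZZ] in two ways.

1. It removes the boundedness hypothesis. The additional modules are exactly those of class (c). To our knowledge this is new even for $W(0,1,0,\mathbb Z)$.
2. It covers all the algebras considered in [SZ], including those where $\Gamma$ is not a lattice or is not finitely generated. In this generality the bounded case is also new.

The main device is to dualize each $V_\nu$. This gives finitely generated modules over a power series ring. Over its fraction field they become ordinary weight modules, with transcendental weights, for rank one Witt subalgebras.

Apart from textbook algebra, we quote only the three facts on the rank one Witt algebra listed in §2.3. Ideas taken from the graded theory are credited where they are used.

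## 2. Preliminaries

We write $\mathcal U(\cdot)$ for enveloping algebras and put $t=t_1$, $\partial=\partial_1$. Let $W_\mu=e^\mu(\operatorname{Sym}T)D$. Let $W_\mu^{\le j}$ be its finite-dimensional subspace of polynomial degree at most $j$, with $W_\mu^{\le-1}=0$.

In a generalized weight $W$-module we have $W_\mu V_\nu\subset V_{\nu+\mu}$. So the support of a simple one lies in a single coset of $\Gamma$.

### 2.1. Two elementary lemmas

Identities of the following kind are standard in simplicity proofs for Lie algebras of vector fields.

**Lemma 2.1.** *Let $x\in A$ and $\eta\in W$ satisfy $\eta(x)=1$. Define the $A$-linear map $\theta:W\to W$ by $\theta Y=Y-\frac12Y(x)\eta$. Then*
$$fY=[f\eta,\,x\,\theta Y]-[xf\eta,\,\theta Y]\qquad(f\in A,\ Y\in W). \tag{2.1}$$

*Proof.* The rule $[Y,gZ]=Y(g)Z+g[Y,Z]$ gives $[f\eta,xZ]-[xf\eta,Z]=f(Z+Z(x)\eta)$. For $Z=\theta Y$ we have $Z(x)=\frac12Y(x)$, so $Z+Z(x)\eta=Y$. ∎

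Except in §5, we take $(x,\eta)=(t,\partial)$. Then $\theta$ preserves each $W_\mu^{\le j}$. Hence, for all $\alpha,\beta\in\Gamma$ and $i,j\ge0$,
$$[W_\alpha^{\le i+1},W_\beta^{\le j+1}]\supset W_{\alpha+\beta}^{\le i+j},\qquad [W_\alpha,W_\beta]=W_{\alpha+\beta}. \tag{2.2}$$

**Lemma 2.2.** *Every nonzero $D$-stable subspace of $A$ contains some $e^\mu$. If $I,J$ are ideals of $A$ with $J\ne0$ and $I\cdot D(J)\subset J$, then $I^k\subset J$ for some $k$.*

*Proof.* The action of $D$ is locally finite, and its eigenvectors are the multiples of the $e^\mu$. This proves the first claim.

Take $0\ne f\in J$, and let $G_k$ be the span of its derivatives of order at most $k$. Then $I^kG_k\subset J$ by induction on $k$. Indeed, for $a\in I^k$, $b\in I$ and $g\in G_k$,
$$ba\,d(g)=b\,d(ag)-b\,d(a)\,g\in J,$$
since $b\,d(a)\in I^k$. By the first claim, some $G_k$ contains a unit. ∎

The lemma also applies to $A\otimes A$, which is the algebra of the triple $(D\oplus D,T\oplus T,\Gamma\oplus\Gamma)$.

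### 2.2. Duality

We use the basic theory of injective hulls and Matlis duality [BH, §3.2]. A generalized weight $D$-module is quasifinite if and only if each $V_\nu$ is Artinian over $\operatorname{Sym}D$. So quasifiniteness is preserved by subquotients, extensions, and tensor products with finite-dimensional $D$-modules.

Let $y_d$ be the operator equal to $d-\nu(d)$ on $V_\nu$. Call $V$ *reduced* if $y_d=0$ for all $d\in T^\perp$. On a generalized weight $W$-module,
$$[y_d,\,e^\mu g\,d']=e^\mu d(g)\,d'\qquad(g\in\operatorname{Sym}T). \tag{2.3}$$
So for $d\in T^\perp$ the locally nilpotent operator $y_d$ commutes with $W$. Thus simple generalized weight modules are reduced. The adjoint module and the tensor modules are reduced as well.

A reduced module is a module over $R=\mathbb F[[y_1,\dots,y_m]]$, where $y_i=y_{\partial_i}$, and $V_\nu^\circ$ is the socle of $V_\nu$. The injective hull of the residue field of $R$ is $\operatorname{Sym}T$, with $y_i$ acting as $\partial/\partial t_i$. Its linear dual is $R$.

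For $V$ reduced and quasifinite, put
$$M_\nu=\operatorname{Hom}_{\mathbb F}(V_\nu,\mathbb F),\qquad M=\bigoplus_\nu M_\nu,\qquad r(\nu)=r_V(\nu)=\operatorname{rank}_RM_\nu .$$
By Matlis duality, $M_\nu$ is finitely generated over $R$, and taking annihilators is a bijection between the $R$-submodules of $V_\nu$ and those of $M_\nu$. The function $r$ does not increase on passing to a $D$-subquotient.

Suppose $V$ is also a $W$-module. Then $W$ acts on $M$ by $(Y\xi)(v)=-\xi(Yv)$, and
$$W_\mu M_\nu\subset M_{\nu-\mu}.$$
For $a\in R$, formula (2.3) gives the finite expansion
$$a\circ(e^\mu g\,d)=\sum_{\mathbf k\in\mathbb Z_{\ge0}^m}\frac1{\mathbf k!}\,\bigl(e^\mu\partial^{\mathbf k}(g)\,d\bigr)\circ\frac{\partial^{\mathbf k}a}{\partial y^{\mathbf k}}$$
of operators on $V$. Transposing it, we get
$$Y(a\xi)-a(Y\xi)\in R\cdot W_\mu^{\le j-1}\xi\qquad(Y\in W_\mu^{\le j},\ a\in R,\ \xi\in M). \tag{2.4}$$
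In particular $W_\mu^{\le0}$ acts $R$-linearly.

**Lemma 2.3.** *Let $V$ be a reduced quasifinite $W$-module and $\nu\ne0$. Then $V_\nu\cong\operatorname{Sym}T\otimes V_\nu^\circ$ over $R$, so $r(\nu)=\dim V_\nu^\circ$. Moreover $V_\nu^\circ$ generates $V_\nu$ over $W_0$. In particular, $W_\mu^{\le0}$ generates $W_\mu$ over $W_0$ when $\mu\ne0$.*

*Proof.* Choose $d$ with $\nu(d)\ne0$. It is invertible on $V_\nu$, and its inverse is locally a polynomial in $d$. The operators $\tau_j=d^{-1}\circ(t_jd)$ satisfy $[y_i,\tau_j]=\delta_{ij}$. Hence
$$t_1^{a_1}\cdots t_m^{a_m}\otimes v\longmapsto\tau_1^{a_1}\cdots\tau_m^{a_m}v$$
is an $R$-linear map $\operatorname{Sym}T\otimes V_\nu^\circ\to V_\nu$.

This map is the identity on socles, so it is injective. Its source is an injective $R$-module, so its image has a complement. The complement has zero socle and is therefore zero. ∎

**Lemma 2.4.** *Let $\Gamma\ne0$ and let $V$ be a nontrivial simple quasifinite module. Then $V\ne V_0$. The only graded subspaces of $M$ stable under both $R$ and $W$ are $0$ and $M$. The $R$-module $M$ is torsion-free, so $\nu\in\operatorname{supp}V$ if and only if $r(\nu)>0$.*

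*Proof.* If $V=V_0$, then $W_\mu V=0$ for all $\mu\ne0$. Then $WV=0$ by (2.2), a contradiction. The second claim follows from Matlis duality and the simplicity of $V$.

By (2.4) and induction on $j$, each $W_\mu^{\le j}$ preserves the torsion submodule of $M$. By Lemma 2.3 this submodule lies in $M_0\neq M$. Hence it is zero. ∎

### 2.3. Restriction to lines

The complex Witt algebra has basis $e_k$ $(k\in\mathbb Z)$ with $[e_k,e_l]=(l-k)e_{k+l}$. Put
$$\omega^{(q)}_{k,s}=\sum_{i=0}^q(-1)^i\binom qi e_{k-i}e_{s+i}.$$
We use the following published results.

* **(W1)** [M, MP]; see also [BF, §2]. A simple weight module with bounded multiplicities and weights in $h+\mathbb Z$, $h\notin\mathbb Z$, has multiplicity one at every point of $h+\mathbb Z$. Consequently, any weight module with weights in this coset and multiplicities at most $b$ has length at most $b$ and constant multiplicity.
* **(W2)** [BF, Corollary 3.4]. For every $b$ there is $q$ such that all $\omega^{(q)}_{k,s}$ annihilate every weight module with bounded multiplicities and length at most $b$.
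* **(W3)** By the Kac determinant formula [KR, Lecture 8], a Verma module whose highest or lowest weight is transcendental over $\mathbb Q$ is simple. Its level $k$ has dimension $\operatorname{par}(k)$.

Let $0\ne\gamma\in\Gamma$. Since $T\ne0$, there is $d\in D\setminus T^\perp$ with $\gamma(d)=1$. The elements $e_k=e^{k\gamma}d$ span a Witt subalgebra of $W$.

**Lemma 2.5.** *Let $V$ be a nontrivial simple quasifinite module, and let $\gamma$ and $e_k$ be as above.*

*(a) If $\nu\in\operatorname{supp}V$ and $\nu+j\gamma\notin\operatorname{supp}V$ for all $j\ge1$, then $r(\nu-k\gamma)\ge\operatorname{par}(k)$ for all $k\geq 0$.*

*(b) If $r$ is bounded on $\nu+\mathbb Z\gamma$, then it is constant there.*

*(c) If $V$ is bounded, then for some $q$ all $\omega^{(q)}_{k,s}$ annihilate $V$.*

*Proof.* Let $K$ be the fraction field of $R$. The $e_k$ act $R$-linearly on $M$, so $\bigoplus_kK\otimes_RM_{\nu-k\gamma}$ is a module over the Witt algebra over $K$. Its $k$-th summand has dimension $r(\nu-k\gamma)$. On that summand $e_0$ acts by $h+k$, where
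$$h=-\nu(d)-\sum_i t_i(d)\,y_i .$$
Since $d\notin T^\perp$, the element $h$ is transcendental over $\mathbb Q$.

This module has countably many structure constants. So it is defined over a countable subfield of $K$, which embeds in $\mathbb C$. We may therefore apply (W1)–(W3).

In (a), a nonzero element of $M_\nu$ remains nonzero over $K$ by Lemma 2.4. It is a lowest weight vector, and (W3) applies. Part (b) follows from (W1).

In (c), (W1) and (W2) give one $q$ that works on all lines $\nu+\mathbb Z\gamma$. Since $M$ is torsion-free, all $\omega^{(q)}_{k,s}$ annihilate $M$. The operator $\omega^{(q)}_{k,s}$ on $M$ is the transpose of $(-1)^q\omega^{(q)}_{s+q,k-q}$ on $V$. This proves (c). ∎

## 3. Tensor modules and covers

In this section $\Gamma=0$ is allowed.

An *$AW$-module* is a module over both $A$ and $W$ such that $Y(fv)=Y(f)v+f(Yv)$. Tensor modules are examples. For a $W$-module $V$, the space $\operatorname{Hom}(A,V)$ is an $AW$-module under
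$$(g\psi)(f)=\psi(gf),\qquad (Z\psi)(f)=Z(\psi(f))-\psi(Z(f)).$$
Following [BF, §4], the *cover* $\widehat V\subset\operatorname{Hom}(A,V)$ is the span of the maps
$$\psi(Y,v):f\mapsto(fY)v\qquad(Y\in W,\ v\in V).$$
We have $g\psi(Y,v)=\psi(gY,v)$ and $Z\psi(Y,v)=\psi([Z,Y],v)+\psi(Y,Zv)$. So $\widehat V$ is an $AW$-module and a $W$-quotient of $W\otimes V$. Evaluation at $1$ is a $W$-homomorphism from $\widehat V$ onto $WV$.

Let $\operatorname{ev}:A\to\mathbb F$ be the homomorphism with $e^\mu\mapsto1$ and $T\to0$. Put
$$\mathfrak m=\ker\operatorname{ev},\qquad \mathfrak n=\{f\in\mathfrak m:Df\subset\mathfrak m\},\qquad \mathfrak l=\mathfrak mD.$$
The map $f\mapsto\sum_i\operatorname{ev}(\partial_if)\epsilon_i$ identifies $\mathfrak m/\mathfrak n$ with $E$. Hence
$$\operatorname{lin}:\mathfrak l\to\mathfrak{gl}(E),\qquad fd\mapsto\sum_i\operatorname{ev}(\partial_if)\,\epsilon_i\otimes d,$$
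is a surjective Lie homomorphism with kernel $\mathfrak l_1=\mathfrak nD+\mathfrak mE^\perp$.

For $F=F(\lambda,U)$, the $\mathfrak l$-module $F/\mathfrak mF$ is $U$ pulled back by $\operatorname{lin}$. So the $AW$-module $F$ determines $U$.

If $U$ is simple, then $F$ is a simple $AW$-module. Indeed, a nonzero $AW$-submodule $G$ contains a $D$-eigenvector $e^\nu\otimes u$, so $U'=\{u:P_\lambda\otimes u\subset G\}$ is nonzero. Apply (1.2) with $f=\xi\in T$, and with $f=e^\xi$ for $\xi\in\Gamma$. This shows that $U'$ is stable under all $\xi\otimes d$, so $U'=U$.

The simplicity assertions in the next proposition are essentially known [Z, LZZ]. We include a proof because we need them for all triples. The quadratic operator used in it comes from [LLZ, LZZ].

**Proposition 3.1.** *The modules $N(\lambda,U)$ are simple and nontrivial. Their isomorphisms, supports and multiplicities are as stated in the Theorem. For simple $U$, every nontrivial simple subquotient of $F(\lambda,U)$ is isomorphic to some $N(\lambda,U')$.*

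*Proof.* The modules depend only on the coset $\lambda+\Gamma$, which contains their support. So we fix $\lambda$.

If $\lambda\notin E$, choose $d\in E^\perp$ with $\lambda(d)=1$. Then $fd$ acts as multiplication by $f$, and all claims follow from the facts on $AW$-modules above. Assume from now on that $\lambda\in E$.

*Nonexceptional pairs.* Let $U=\bigoplus U_a$ be a finite sum of pairwise nonisomorphic simple modules. Let $\rho$ be the representation of $\mathcal U(W)$ on $F(\lambda,U)$. The image of $\mathcal U(\mathfrak{gl}(E))$ in $\operatorname{End}U$ is $\mathcal B=\prod\operatorname{End}U_a$. Put
$$\mathcal J=\{B\in\mathcal B:A\otimes B\subset\rho(\mathcal U(W))\}.$$
From (1.2),
$$\rho(fd)(g\otimes B)-\rho(d)(fg\otimes B)+d(f)g\otimes B=\sum_i g\,\partial_i(f)\otimes(\epsilon_i\otimes d)B,$$
$$(g\otimes B)\rho(fd)-(fg\otimes B)\rho(d)=\sum_i g\,\partial_i(f)\otimes B(\epsilon_i\otimes d).$$
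Taking $f\in T$ or $f=e^\xi$ shows that $\mathcal J$ is a two-sided ideal of $\mathcal B$.

Let $h\in\mathcal B$ be the image of $\epsilon_1\otimes\partial_1$. Since $\rho(t^jf\partial)=t^j\rho(f\partial)+jt^{j-1}f\otimes h$, we get
$$\rho(t^2f\partial)\rho(\partial)-2\rho(tf\partial)\rho(t\partial)+\rho(f\partial)\rho(t^2\partial)=2f\otimes(h-h^2).$$
So $h-h^2\in\mathcal J$. If $h=h^2$ on $U_a$, then by Weyl group symmetry all weights of $U_a$ have coordinates in $\{0,1\}$, and $U_a$ is an exterior power of $E$. Otherwise $\operatorname{End}U_a\subset\mathcal J$.

Now let $U_1$ be simple and not an exterior power. Taking $U=U_1$ shows that $W$-submodules of $F(\lambda,U_1)$ are $A$-stable, so this module is simple. Taking $U=U_1\oplus U_2$ gives an element of $\mathcal U(W)$ acting as $1$ on $F(\lambda,U_1)$ and as $0$ on $F(\lambda,U_2)$. Since $N(\lambda,U_2)$ is a quotient of $F(\lambda,U_2)$, it is not isomorphic to $N(\lambda,U_1)$.

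*Exceptional pairs.* Let $\iota_{fd}$ be $f$ times contraction with $d$. Since $\lambda\in E$, the Cartan formulas
$$\rho(Y)=\delta\iota_Y+\iota_Y\delta,\qquad[\rho(Z),\iota_Y]=\iota_{[Z,Y]}$$
hold. For $k<n$ we have $\delta\Omega^k\ne0$, because $\delta\circ t-t\circ\delta$ is exterior multiplication by $\epsilon_1$.

Let $0\ne G\subset\delta\Omega^k$ be a submodule. The span $\iota_WG$ is a nonzero $AW$-submodule of $\Omega^k$, so it equals $\Omega^k$. Thus $WG=\delta\iota_WG=\delta\Omega^k$. Hence $\delta\Omega^k$ is simple and nontrivial.

For $\zeta\in\delta\Omega^k$ we have $\psi(Y,\zeta)(f)=\delta(f\iota_Y\zeta)$. So $\alpha\mapsto(f\mapsto\delta(f\alpha))$ is an $AW$-isomorphism from $\Omega^k$ onto the cover of $\delta\Omega^k$. Therefore $\delta\Omega^k$ determines $k$.

The filtration $\delta\Omega^{k-1}\subset\ker\delta\subset\Omega^k$ has top factor $\delta\Omega^k$, and its middle factor is killed by $W$. This proves the claim about subquotients.

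Finally, for $\nu\ne0$ the complex $\Omega^\bullet_\nu$ is exact by the Cartan formula. So
$$(\delta\Omega^k)_\nu^\circ=e^\nu\otimes\{u\in\Lambda^{k+1}E:\nu\wedge u=0\},$$
which has dimension $\binom{n-1}k$. On $\Omega_0^\bullet$ the map $\delta$ lowers polynomial degree by one. So if $\lambda\in\Gamma$, then $(\delta\Omega^k)_0^\circ=T\wedge\Lambda^kE$, which has the stated dimension. ∎

**Lemma 3.2.** *Every finite-dimensional simple $\mathfrak l$-module factors through $\operatorname{lin}$.*

*Proof.* Let $\mathfrak k$ be the kernel of the representation. The element $t^k\partial$ is an eigenvector of $\operatorname{ad}(t\partial)$ with eigenvalue $k-1$, so it lies in $\mathfrak k$ for all large $k$. By (2.1), $t^k\mathfrak l\subset\mathfrak k$ for large $k$.

Thus $J=\{f\in A:f\mathfrak l\subset\mathfrak k\}$ is a nonzero ideal. The identity $Z(f)Y=[Z,fY]-f[Z,Y]$ for $Y,Z\in\mathfrak l$ gives $\mathfrak m\cdot D(J)\subset J$. By Lemma 2.2, $\mathfrak m^kD\subset\mathfrak k$ for some $k$.

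By (1.1),
$$[\mathfrak l_1,\mathfrak l_1]\subset\mathfrak nD,\qquad[\mathfrak nD,\mathfrak nD]\subset\mathfrak m^2D,\qquad[\mathfrak m^jD,\mathfrak m^jD]\subset\mathfrak m^{2j-1}D .$$
So the image of $\mathfrak l_1$ is a solvable ideal of an irreducible linear Lie algebra. It therefore consists of scalars.

These scalars vanish, by taking traces, once we show $\mathfrak l_1\subset[\mathfrak l,\mathfrak l]$. By (2.1), $\mathfrak m^2D\subset[\mathfrak l,\mathfrak l]$. If $f\in\mathfrak n$, or if $f\in\mathfrak m$ and $d\in E^\perp$, then
$$fd=[f\partial,td]+t\,d(f)\,\partial\in[\mathfrak l,\mathfrak l]+\mathfrak m^2D.\qquad∎$$

The next argument adapts the analysis of $AW$-modules in [ER, B].

**Proposition 3.3.** *Let $V$ be a nontrivial simple generalized weight module. If $\widehat V$ is quasifinite, then $V\cong N(\lambda,U)$ for some admissible pair.*

*Proof.* Choose $\lambda\in\operatorname{supp}V$. As a quotient of $W\otimes V$, the module $\widehat V$ is reduced and has weights in $\lambda+\Gamma$. Put $H=\widehat V_\lambda^\circ$.

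The proof of Lemma 2.3, with $\tau_j$ equal to multiplication by $t_j$, gives $\widehat V_\lambda=\operatorname{Sym}T\otimes H$. Multiplying by the units $e^\mu$, we identify $\widehat V$ with $P_\lambda\otimes H$, where $A$ and $D$ act on the first factor.

Let $\rho$ denote the action of $W$. The operator $\kappa(fd)=\rho(fd)-f\rho(d)$ is $A$-linear, and $[\rho(d'),\kappa(fd)]=\kappa(d'(f)d)$. So
$$\kappa:W\to A\otimes\operatorname{End}H$$
is $D$-equivariant. Put $\sigma=(\operatorname{ev}\otimes1)\kappa$. Then $\sigma(D)=0$, and $\sigma|_{\mathfrak l}$ is the action of $\mathfrak l$ on $\widehat V/\mathfrak m\widehat V\cong H$.

By Lemma 2.2, a $D$-equivariant map $W\to A$ with image in $\mathfrak m$ is zero. Applying this to matrix coefficients has two consequences.

* If $H'\subset H$ is an $\mathfrak l$-submodule, then $\kappa(W)$ preserves $P_\lambda\otimes H'$. So $P_\lambda\otimes H'$ is an $AW$-submodule.
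* On a composition factor $U$ of $H$, Lemma 3.2 gives $\sigma(fd)=\sum_i\operatorname{ev}(\partial_if)\,\epsilon_i\otimes d$ for all $f\in A$. Hence $\kappa(fd)=\sum_i\partial_i(f)\otimes(\epsilon_i\otimes d)$ on $P_\lambda\otimes U$.

So $\widehat V$ has a finite filtration whose factors are tensor modules $F(\lambda,U)$ with $U$ simple. Since $V=WV$ is a quotient of $\widehat V$, Proposition 3.1 finishes the proof. ∎

## 4. Highest weight modules

Fix a surjection $\phi:\Gamma\to\mathbb Z$ and $\beta\in\Gamma$ with $\phi(\beta)=1$. Let $A'$ be the algebra of the triple $(D,T,\ker\phi)$, so that $W[j]=e^{j\beta}A'D$.

The first result is a nongraded analogue of the finiteness theorems of [BB, BZ].

**Proposition 4.1.** *The modules of class (c) are quasifinite, and $r$ is constant on each level. Their isomorphisms, supports and multiplicities are as stated in the Theorem.*

*Proof.* Write $V=L(\phi,X)=\bigoplus_{k\ge0}V[-k]$, with $V[0]=X$. By definition, $X$ is a submodule of a tensor module $F$ over $W[0]$. Fix $k\ge1$ and a basis of $D$.

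Consider the finitely many sequences $\mathbf i=(l_1,d_1,\dots,l_s,d_s)$ with $l_j\ge1$, $\sum l_j=k$, and each $d_j$ in the basis. For $w\in V[-k]$ define $\Phi_{\mathbf i}(w)\in\operatorname{Hom}(A'^{\otimes s},F)$ by
$$\Phi_{\mathbf i}(w)(f_1,\dots,f_s)=(f_1e^{l_1\beta}d_1)\cdots(f_se^{l_s\beta}d_s)\,w .$$
If all $\Phi_{\mathbf i}(w)$ vanish, then $\mathcal U(W)w\cap X=0$ by the PBW theorem, so $w=0$. For the natural action of $D$ on $\operatorname{Hom}(A'^{\otimes s},F)$ we have
$$d\cdot\Phi_{\mathbf i}(w)=\Phi_{\mathbf i}(dw)+k\beta(d)\Phi_{\mathbf i}(w).$$

We claim that $\Phi_{\mathbf i}(w)$ is a sum of maps
$$(f_1,\dots,f_s)\longmapsto u_1(f_1)\cdots u_s(f_s)\,v,\qquad u_j\in\operatorname{Sym}^{\le2k}D,\quad v\in F. \tag{4.1}$$
We may take $w=Y_1\cdots Y_{s'}v_0$ with $v_0\in X$ and each $Y_i$ homogeneous of negative degree. Then $\Phi_{\mathbf i}(w)(f_1,\dots,f_s)$ is a product of at most $2k$ homogeneous factors, of total degree zero, applied to $v_0$.

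Move a factor of positive degree to the right until it kills $v_0$. This leaves a sum of shorter products, in each of which two factors have been replaced by their bracket. Repeating, we reach a sum of terms $B_1\cdots B_qv_0$. Here the $B_i\in W[0]$ are iterated brackets, and each original factor occurs exactly once. The shape of this sum depends only on the degrees.

Each term is computed by at most $2k$ uses of (1.1) and (1.2). Each use is a bilinear differential operation of order at most one. This proves the claim.

By the Leibniz rule, $d\in D$ acts on the map (4.1) by replacing $v$ with $dv$. So, after a shift of weights by $k\beta$, the $D$-module $V[-k]$ is a subquotient of a finite direct sum of copies of $F$. Hence $V$ is quasifinite and $r$ is bounded on each level.

By Lemma 2.5(b), $r$ is constant on each level. By Lemma 2.5(a) with $\gamma=\beta$, its value on level $-k$ is at least $\operatorname{par}(k)$. This gives the support and, by Lemma 2.3, the multiplicities.

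Finally, we note:
$$\text{a homomorphism }\Gamma\to\mathbb Z\text{ bounded above on }\{\phi\le0\}\text{ equals }c\phi\text{ for an integer }c\ge0. \tag{4.2}$$
Indeed, such a homomorphism must vanish on $\ker\phi$. So the support of $V$ determines $\phi$, and then $X$ is recovered as the top level. ∎

For the converse, we bound the cover of the top level by the next level.

**Proposition 4.2.** *Let $V$ be a nontrivial simple quasifinite module with weights in $\lambda+\Gamma$. If $\phi(\nu-\lambda)$ is bounded above on $\operatorname{supp}V$, then $V$ belongs to class (c).*

*Proof.* Grade $V$ so that its top nonzero level is $X=V[0]$. By the PBW theorem, $X$ is simple over $W[0]$ and $V\cong L(\phi,X)$. If $X$ were trivial, then $V$ would be trivial. So $X$ is nontrivial.

For $Y\in W[0]$ and $v\in X$, put
$$w_1=(te^{-\beta}\theta Y)v,\qquad w_2=(e^{-\beta}\theta Y)v.$$
Both lie in $V[-1]$. Apply (2.1) to $fY=(fe^\beta)(e^{-\beta}Y)$ and use $W[1]X=0$. This gives
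$$(fY)v=(fe^\beta\partial)w_1-(fte^\beta\partial)w_2\qquad(f\in A').$$
So the cover $\widehat X$ lies in the image of the $D$-homomorphism
$$W_\beta^{\le1}\otimes V[-1]\to\operatorname{Hom}(A',X),\qquad Z\otimes w\mapsto\bigl(f\mapsto(fZ)w\bigr).$$
Since $W_\beta^{\le1}$ is finite-dimensional, $\widehat X$ is quasifinite. Now apply Proposition 3.3 to the $W[0]$-module $X$. ∎

## 5. Bounded modules for finitely generated $\Gamma$

**Proposition 5.1.** *Let $\Gamma\ne0$ be finitely generated. Every nontrivial simple bounded module $V$ belongs to class (b).*

*Proof.* Let $\mathcal K$ be the kernel of $W\otimes W\to\operatorname{End}V$, $Y\otimes Z\mapsto YZ$. It is stable under the diagonal adjoint action of $W$. Let $I$ be the kernel of the multiplication $A\otimes A\to A$; it is generated by the elements $f\otimes1-1\otimes f$. We first prove that
$$I^k(W\otimes W)\subset\mathcal K\quad\text{for some }k. \tag{5.1}$$

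*Step 1.* Choose $\gamma$ and $d$ as in §2.3. Put $x=e^\gamma$ and $\eta=x^{-1}d$, so that $\eta(x)=1$. Let $\theta$ be the map of Lemma 2.1 for this pair. Put
$$x_1=x\otimes1,\qquad x_2=1\otimes x,\qquad z=x_1-x_2,\qquad B=\mathbb F[x_1,x_2].$$
The element $x_1^{k+1-q}x_2^{s+1}z^q(\eta\otimes\eta)$ acts on $V$ as $\omega^{(q)}_{k,s}$. So Lemma 2.5(c) gives $z^qB(\eta\otimes\eta)\subset\mathcal K$ for some $q$.

*Step 2.* We claim that for $Z\in W$,
$$z^jB(\eta\otimes Z)\subset\mathcal K\quad\Longrightarrow\quad z^{j+2}B(W\otimes Z)\subset\mathcal K. \tag{5.2}$$
For $Y\in W$, define an operator on $W\otimes W$ by
$$\Theta_Y=\sum_{i=0}^2(-1)^i\binom2i\operatorname{ad}(x^{2-i}Y)\circ x_2^i .$$
The bracket
$$[x^{2-i}Y,x^iZ']=x^2[Y,Z']+ixY(x)Z'-(2-i)xZ'(x)Y$$
is affine in $i$. So the terms in which $\operatorname{ad}$ acts on the second factor cancel, and
$$\Theta_Y(Y'\otimes Z')=\sum_{i=0}^2(-1)^i\binom2i[x^{2-i}Y,Y']\otimes x^iZ'.$$
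Applying (2.1) to $x^{2-i}Y$ in each summand gives
$$\bigl(\Theta_{\theta Y}\circ x_1-\Theta_{x\theta Y}\bigr)(f\eta\otimes Z')=z^2(fY\otimes Z').$$
By linearity, this operator sends $u=z^jb(\eta\otimes Z)$, where $b\in B$, to $z^{j+2}b(Y\otimes Z)$. The result lies in $\mathcal K$, since $Bu\subset\mathcal K$ and $\mathcal K$ is $\operatorname{ad}$-stable. This proves (5.2).

The same argument works with the two tensor factors interchanged. Using (5.2) once in each factor gives $z^{q+4}(W\otimes W)\subset\mathcal K$.

*Step 3.* The set $J=\{g\in A\otimes A:g(W\otimes W)\subset\mathcal K\}$ is therefore a nonzero ideal. Since $\mathcal K$ is $\operatorname{ad}$-stable, $J$ is stable under the derivations $Y\otimes1+1\otimes Y$.

Take this derivation for $Y=fd'$, and subtract $1\otimes f$ times the one for $Y=d'$. We get
$$(f\otimes1-1\otimes f)\cdot(d'\otimes1)(J)\subset J.$$
The same holds for $1\otimes d'$. Lemma 2.2 for $A\otimes A$ now gives (5.1).

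*Step 4.* We deduce, as in [BF], that the cover is quasifinite. The algebra $A$ is finitely generated, so $(A\otimes A)/I^k$ is a finitely generated module over $1\otimes A$. Hence there is a finite-dimensional $D$-stable subspace $C\subset A$ with $A\otimes A=C\otimes A+I^k$.

Given $f\in A$, write $f\otimes1\equiv\sum_jc_j\otimes g_j\pmod{I^k}$ with $c_j\in C$. Since $I^k$ is an ideal, (5.1) gives
$$\psi(fd',Zv)=\sum_j\psi\bigl(c_jd',(g_jZ)v\bigr)\qquad(d'\in D,\ Z\in W,\ v\in V).$$
As $V=WV$, the $D$-module $\widehat V$ is a quotient of $CD\otimes V$. So it is quasifinite, and Proposition 3.3 applies. ∎

## 6. Unbounded modules for finitely generated $\Gamma$

As in the graded theory [LZ, MZ], we find a vector killed by a cone of degrees and then study the support. Since each $W_\mu$ is infinite-dimensional, we work in the dual $M$ and count ranks over $R$.

**Proposition 6.1.** *Let $\Gamma\ne0$ be finitely generated. Every unbounded simple quasifinite module $V$ belongs to class (c).*

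*Proof.* Put $S=\operatorname{supp}V$ and fix $\lambda\in S$. Let
$$Q=\{\mu\in\Gamma:\ \text{for all }\nu\text{ and all }\beta\in\Gamma,\ \ W_{\beta+k\mu}M_\nu=0\text{ for }k\gg0\}.$$
By (2.2), $Q+Q\subset Q$. Also $0\notin Q$, since $V$ is nontrivial.

*Step 1. Suppose a nonzero $\xi\in M$ and $\mu\in\Gamma$ satisfy*
$$\text{for all }\beta\in\Gamma\text{ and }j\ge0,\qquad W^{\le j}_{\beta+k\mu}\,\xi=0\ \text{ for }k\gg0. \tag{6.1}$$
*Then $\mu\in Q$.*

The vectors satisfying (6.1) form a graded subspace of $M$. It is $R$-stable by (2.4). It is $W$-stable because $[W_\alpha^{\le i},W_{\alpha'}^{\le j}]\subset W_{\alpha+\alpha'}^{\le i+j}$. By Lemma 2.4 it is all of $M$. In particular $\mu\ne0$.

Fix $\nu$ and $\beta$. The $R$-module $M_\nu$ is finitely generated, and $W^{\le0}_{\beta+k\mu}$ acts $R$-linearly. So $W^{\le0}_{\beta+k\mu}M_\nu=0$ for large $k$. The annihilator of $M_\nu$ in $W_{\beta+k\mu}$ is a $W_0$-submodule, and $\beta+k\mu\ne0$ for large $k$. By Lemma 2.3 this annihilator is then all of $W_{\beta+k\mu}$.

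*Step 2. The set $Q$ is nonempty.*

Let $\gamma_1,\dots,\gamma_s$ generate $\Gamma$, and put $\gamma_0=0$. By Lemma 2.3, $r$ is unbounded. Choose $\nu$ with
$$r(\nu)>\dim W_0^{\le3}\cdot\sum_{i=0}^s r(\lambda+\gamma_i).$$
The elements $\mu_i=\nu-\lambda-\gamma_i$, $0\le i\le s$, generate $\Gamma$. Moreover $W_{\mu_i}$ maps $M_\nu$ into $M_{\lambda+\gamma_i}$.

List monomial bases of all the spaces $W^{\le3}_{\mu_i}$ as $Y_1,Y_2,\dots$, in order of nondecreasing polynomial degree. Put $G_0=M_\nu$ and $G_a=G_{a-1}\cap\ker Y_a$. By (2.4) and induction, $Y_a$ is $R$-linear on $G_{a-1}$, and $G_a$ is an $R$-submodule. If $Y_a\in W_{\mu_i}$, the rank drops by at most $r(\lambda+\gamma_i)$ at this step. So some nonzero $\xi\in M_\nu$ is killed by all the $W_{\mu_i}^{\le3}$.

The annihilator of $\xi$ is a subalgebra of $W$. By (2.2) and induction, it contains $W_\alpha^{\le a+2}$ whenever $\alpha$ is a sum of $a\ge1$ of the $\mu_i$, with repetitions allowed.

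Put $\mu=\sum_i\mu_i$. Any $\beta\in\Gamma$ can be written as $\sum b_i\mu_i$ with $b_i\in\mathbb Z$, and then $\beta+k\mu=\sum(b_i+k)\mu_i$. So (6.1) holds, and $\mu\in Q$.

*Step 3. We have $S\ne\lambda+\Gamma$.*

Take $\mu\in Q$. Choose $\alpha=k\mu$ with $k\geq1$ such that $W_\alpha M_\lambda=0$ and $\nu=\lambda-\alpha\ne0$. The first condition means $W_\alpha V_\nu=0$. By (2.2), $W_{j\alpha}V_\nu=0$ for all $j\ge1$.

For large $j$ we also have $W_{j\alpha}M_\nu=0$, that is, $W_{j\alpha}V_{\nu-j\alpha}=0$. So $W_0=[W_{j\alpha},W_{-j\alpha}]$ kills $V_\nu$. Since $D\subset W_0$ and $\nu\ne0$, we get $V_\nu=0$.

*Step 4. The support is a half-space, up to its boundary.*

The origin is not in the convex hull of $Q$ in $\Gamma\otimes_{\mathbb Z}\mathbb R$. Otherwise it would be a rational convex combination of elements of $Q$, and clearing denominators would give $0\in Q$. So there is a nonzero homomorphism $\phi:\Gamma\to\mathbb R$ with $\phi(Q)\le0$.

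Let $\nu\in S$ and $\nu'\in(\lambda+\Gamma)\setminus S$, and put $\alpha=\nu-\nu'$. Then $W_\alpha M_\nu\subset M_{\nu'}=0$, so $W_{k\alpha}M_\nu=0$ for all $k\ge1$. For $\mu\in Q$ and $\beta\in\Gamma$, the space
$$W_{\beta+k(\mu+\alpha)}=[W_{\beta+k\mu},W_{k\alpha}]$$
therefore kills $M_\nu\ne0$ for large $k$. By Step 1, $Q+\alpha\subset Q$. Iterating this inclusion forces $\phi(\alpha)\le0$.

Together with Step 3, this shows that $a=\sup_{\nu\in S}\phi(\nu-\lambda)$ is finite. It also shows that every $\nu\in\lambda+\Gamma$ with $\phi(\nu-\lambda)<a$ lies in $S$.

*Step 5. The group $\phi(\Gamma)$ is discrete.*

Fix $\nu\in\lambda+\Gamma$ with $b=a-\phi(\nu-\lambda)>0$. Let $\gamma\in\Gamma$ satisfy $\phi(\gamma)>0$, and let $k\ge0$ be maximal with $\nu+k\gamma\in S$. Step 4 gives $(k+1)\phi(\gamma)\ge b$.

By Lemma 2.5(a), $\operatorname{par}(k)\le r(\nu)$. So $k$ is bounded independently of $\gamma$. Hence the positive values of $\phi$ are bounded away from zero.

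After rescaling, $\phi(\Gamma)=\mathbb Z$. Proposition 4.2 now applies. ∎

## 7. Proof of the Theorem

By Propositions 3.1 and 4.1, the listed modules are simple and quasifinite, and parts (2) and (3) hold. It remains to show that a nontrivial simple quasifinite module $V$ lies in class (b) or (c). For finitely generated $\Gamma$ this is Propositions 5.1 and 6.1. We reduce to that case through simple subquotients, as is done for graded algebras in [LX].

Let $\mathcal U_0$ be the degree zero part of $\mathcal U(W)$ for the $\Gamma$-grading. Fix $0\ne\lambda\in\operatorname{supp}V$. Then $V_\lambda$ is a simple $\mathcal U_0$-module. It determines $V$, which is the unique simple quotient of $\mathcal U(W)\otimes_{\mathcal U_0}V_\lambda$.

Any $\mathcal U_0$-endomorphism of $V_\lambda$ preserves the nonzero finite-dimensional space $V_\lambda^\circ$. So it has an eigenvector and is a scalar. By the Jacobson density theorem, there are finitely many elements of $\mathcal U_0$ whose restrictions to $V_\lambda^\circ$ form a basis of $\operatorname{End}V_\lambda^\circ$.

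For a subgroup $\Delta\subset\Gamma$, a superscript $\Delta$ refers to the triple $(D,T,\Delta)$. Choose a finitely generated $\Delta_0\ne0$ such that $\mathcal U_0^{\Delta_0}$ contains these finitely many elements and $T+\mathbb F\Delta_0=E$. From now on, $\Delta$ and $\Delta'$ range over the finitely generated subgroups containing $\Delta_0$.

A nonzero $\mathcal U_0^\Delta$-submodule of $V_\lambda$ meets $V_\lambda^\circ$, hence contains it, and hence equals $V_\lambda$ by Lemma 2.3. So $\mathcal U(W^\Delta)V_\lambda$ has a unique simple quotient $V^\Delta$. These quotients have the following properties.

* Each $V^\Delta$ is nontrivial and quasifinite, and $V_\lambda^\Delta=V_\lambda$.
* If $\Delta\subset\Delta'$, then $V^\Delta$ is a subquotient of $V^{\Delta'}$. This holds because $V^\Delta$ is determined by the $\mathcal U_0^\Delta$-module $V_\lambda$.
* Every $\nu\in\operatorname{supp}V$ is a weight of some $V^\Delta$. Indeed, choose $u,u'\in\mathcal U(W)$ of degrees $\nu-\lambda$ and $\lambda-\nu$ with $u'uV_\lambda\ne0$, and take $\Delta$ with $u,u'\in\mathcal U(W^\Delta)$.

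**Case 1: every $V^\Delta$ is bounded.** Then $V^\Delta\cong N^\Delta(\lambda,U_\Delta)$ by Proposition 5.1.

All our triples have the same $E$. So $N^\Delta(\lambda,U)$ is the sum of the generalized weight spaces of $N(\lambda,U)$ with weights in $\lambda+\Delta$. For $\Delta\subset\Delta'$, comparing $\lambda$-components gives $V^\Delta\cong N^\Delta(\lambda,U_{\Delta'})$. By Proposition 3.1, all the $U_\Delta$ are isomorphic to a single module $U$.

The spaces $\operatorname{Hom}_{\mathcal U_0^\Delta}(V_\lambda,N(\lambda,U)_\lambda)$ are one-dimensional and can only shrink as $\Delta$ grows. Hence they all coincide. A nonzero element of this common space is a $\mathcal U_0$-isomorphism, so $V\cong N(\lambda,U)$.

**Case 2: some $V^{\Delta_1}$ is unbounded.** For $\Delta\supset\Delta_1$, the module $V^\Delta$ is unbounded by the monotonicity of $r$. By Proposition 6.1 it is of class (c), for some surjection $\phi_\Delta:\Delta\to\mathbb Z$. Its support is
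$$\{\lambda+\alpha:\ \alpha\in\Delta,\ \phi_\Delta(\alpha)\le a_\Delta\}$$
for some integer $a_\Delta\ge0$.

Let $\Delta_1\subset\Delta\subset\Delta'$. By (4.2), $\phi_{\Delta'}|_\Delta=c\,\phi_\Delta$ for an integer $c\ge0$. If $c=0$, then $V^\Delta$ is a subquotient of a single level of $V^{\Delta'}$, and so it is bounded by Proposition 4.1. Hence $c\ge1$.

Fix $\alpha\in\Delta_1$ with $\phi_{\Delta_1}(\alpha)=1$, and put $c_\Delta=\phi_\Delta(\alpha)\ge1$. The weight $\lambda-\alpha$ lies $a_\Delta+c_\Delta$ levels below the top of $V^\Delta$. So
$$\operatorname{par}(a_\Delta+c_\Delta)\le r_{V^\Delta}(\lambda-\alpha)\le r_V(\lambda-\alpha).$$
Thus $a_\Delta$ and $c_\Delta$ are bounded independently of $\Delta$.

Choose $\Delta_2\supset\Delta_1$ with $c_{\Delta_2}$ maximal. Then $c=1$ for all $\Delta_2\subset\Delta\subset\Delta'$. So these $\phi_\Delta$ glue to a surjection $\phi:\Gamma\to\mathbb Z$. Since the $a_\Delta$ are bounded, $\phi(\nu-\lambda)$ is bounded above on $\operatorname{supp}V$. By Proposition 4.2, $V$ belongs to class (c). ∎

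## 8. Consequences

Let $W=W(\ell_1,\ell_2,\ell_3,\Gamma)$ with $\ell_1+\ell_2\ge1$ and $\ell_2+\ell_3\ge1$. The first corollary is immediate from the Theorem.

**Corollary 8.1.** *The algebra $W$ has an unbounded simple quasifinite module if and only if $\operatorname{Hom}(\Gamma,\mathbb Z)\ne0$. In particular, if $\Gamma$ is divisible, every nontrivial simple quasifinite module is some $N(\lambda,U)$.*

Let $\mathbb F_b$ be the one-dimensional $\mathfrak{gl}(E)$-module given by $b\cdot\operatorname{tr}$. Then $F(\lambda,\mathbb F_b)$ is the module $A_{\lambda,b}$ of [SZ], now with arbitrary $\lambda\in D^*$. We recover the Su–Zhou classification of simple modules, without the local nilpotence assumption.

**Corollary 8.2.** *The simple generalized weight $W$-modules with all multiplicities at most one are the trivial module, the modules $A_{\lambda,b}$ with $\lambda\notin\Gamma$ or $b\ne0$, and, when $\ell_1+\ell_2=1$, the module $A/\mathbb F$.*

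*Proof.* By part (3) of the Theorem, a nontrivial such module is either $F(\lambda,\mathbb F_b)$ with $b\neq0,1$, or $\delta\Omega^k$ with $k\in\{0,n-1\}$.

Since $\partial$ is surjective on $P_\lambda$, we have $\delta\Omega^{n-1}=\Omega^n=A_{\lambda,1}$. If $\lambda\notin\Gamma$, then $\delta\Omega^0\cong A_{\lambda,0}$. If $\lambda\in\Gamma$, then $\delta\Omega^0\cong A/\mathbb F$, whose zero weight has multiplicity $m=\ell_1+\ell_2$. ∎

**Remark.** Theorem 2.3 of [SZ] is phrased for indecomposable modules, but its proof begins by assuming simplicity. Some such hypothesis is needed. Suppose $\ell_3>0$ and $b\ne0$, and restrict to $W$ the module $A_{\lambda,b}$ of the larger algebra $W(\ell_1,\ell_2+\ell_3,0,\Gamma)$. All its multiplicities are one. It is indecomposable, because every nonzero submodule contains a $D$-eigenvector and hence contains the simple $W$-module $A_{\lambda,b}$. But it is not reduced, so it is not a subquotient of any tensor module of $W$.
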